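\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\bu}{\mathcal{B}}
\newcommand{\da}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\comb}{\mathrm{comb}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\WIN}{\mathit{WIN}}
\newcommand{\St}{\mathit{St}}

\begin{document}
\title{The Church Synthesis Problem with Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Church synthesis, monadic logic, infinite trees, recursive strategies}

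\begin{abstract}
Rabinovich proved that Church synthesis with a parameter $\bP\subseteq\nat$ is computable exactly when $\tuple{\nat,<,\bP}$ has a decidable monadic theory, and that the winner always has a definable strategy. We consider parameters that react to the input. Such an \emph{oracle} is a labelled binary tree. Its width counts the distinct subtrees on each level, and predicates are the oracles of width one.

We extend both results to the oracles of finite rank, which include all oracles of bounded width. For definability we use one auxiliary subset of $\nat$, and we show that it is needed already at width two. The range is sharp. Computability fails if a single subtree per level may have infinite rank. Under any unbounded recursive bound on the width, strategies over oracles with a decidable theory can be as complex as strategies over arbitrary recursive oracles. We also construct a predicate with a decidable monadic theory and an undecidable finite state synthesis problem. The last two results answer two questions of Rabinovich in the negative.
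\end{abstract}

\maketitle

\section{Introduction}

B\"uchi \cite{Bu62} showed that the monadic second-order logic of order (MLO) is decidable over $\omega=\tuple{\nat,<}$, and B\"uchi and Landweber \cite{BL69} solved Church's synthesis problem for this logic. A specification is a formula $\vp(X,Y)$ about an input string $X$ and an output string $Y$. An implementation is a \emph{causal} operator (C-operator) $F$: the letter $F(X)(n)$ depends only on $X(0),\dots,X(n)$. An operator is \emph{strongly causal} (an SC-operator) if this letter does not depend on $X(n)$ either. It is \emph{recursive} if the letter is a recursive function of the input read so far. The B\"uchi--Landweber theorem decides whether a specification has an implementation, and supplies a finite state one if it does.

Rabinovich allowed the specification to mention a fixed predicate.

\begin{theorem}[Rabinovich \cite{R07}]\label{th:old}
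Let $\bP\subseteq\nat$ and $M=\tuple{\nat,<,\bP}$.
\begin{enumerate}[\em(1)]
\item Synthesis with the parameter $\bP$ is computable iff the monadic theory of $M$ is decidable.
\item For every $\vp(X,Y,P)$, either a C-operator $F$ satisfies $\forall X\,\vp(X,F(X),\bP)$, or an SC-operator $G$ satisfies $\forall Y\,\neg\vp(G(Y),Y,\bP)$. The operator can be defined in $M$ by a formula that is computed from $\vp$ and does not depend on $\bP$.
\end{enumerate}
\end{theorem}

A predicate is an oracle that ignores the input. In \cite{R07} this is presented as the first case of the relativization program of \cite{RT98}. That paper ends by asking whether a labelled binary tree has a decidable monadic theory iff every formula satisfiable in it has a recursive witness. A positive answer would give recursive implementations over all oracles with a decidable theory. Here we determine how far Theorem~\ref{th:old} extends in this direction.

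An \emph{oracle} is a tree $t:\{0,1\}^*\to\Sigma$, with $\Sigma$ finite. On input $X\in\{0,1\}^\omega$ it returns the string $t[X]$ given by
\[t[X](n)=t\big(X(0)\cdots X(n-1)\big).\]
We write $\Th(t)$ for the monadic theory of the labelled tree $t$. The output $Y$ ranges over $\Delta^\omega$, where the finite alphabet $\Delta$ is given with the specification. A C-operator $F$ \emph{solves} $\vp(X,Y,P)$ over $t$ if $\omega\models\vp(X,F(X),t[X])$ for all $X$.
\[\framebox{\begin{minipage}{0.92\hsize}
\centerline{\bf Synthesis Problem for an oracle $t$}\vskip4pt
\noindent{\em Input:} an MLO formula $\vp(X,Y,P)$.\\
{\em Task:} Decide whether $\vp$ has a solution over $t$. If it has, produce a program for a recursive solution.
\end{minipage}}\]

Let $t_u(v)=t(uv)$. The \emph{width} $w_t(n)$ is the number of distinct subtrees $t_u$ with $|u|=n$. A predicate $\bP$ gives the oracle $t(u)=\bP(|u|)$, of width one. The oracles of bounded width are those computed by finite automata whose transition table may change arbitrarily with time \cite{KRSZ12}. We work with a larger class.

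\begin{definition}[Rank]\label{def:rank}
No tree has rank $\le0$. For $a\ge0$ and $w\ge1$, a tree $t$ has \emph{rank $\le a+w$} if, for infinitely many $n$, all but at most $w$ of its distinct subtrees at depth $n$ have rank $\le a$. A tree has \emph{finite rank} if it has rank $\le m$ for some $m\in\nat$.
\end{definition}

A tree of width at most $w$ has rank $\le w$. For arbitrary predicates $\bP_0,\bP_1,\dots$, the oracle with $t(0^n)=0$ and $t(0^n1u)=\bP_n(|u|)$ has rank $\le2$. It remembers the time of the first request, and its width can be unbounded.

We prove the following extension of Theorem~\ref{th:old}(1).

\begin{theorem}\label{th:comp}
For an oracle $t$ of finite rank the following are equivalent.
\begin{enumerate}[\em(1)]
\item The synthesis problem for $t$ is computable.
\item $\Th(t)$ is decidable.
\item For every $\vp$, either a recursive C-operator solves $\vp$ over $t$, or a recursive SC-operator $G$ satisfies $\neg\vp(G(Y),Y,t[G(Y)])$ for all $Y$. The case that holds and a program for the operator are computable from $\vp$.
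\end{enumerate}
\end{theorem}

This is a consequence of our main result, Theorem~\ref{th:main}, which extends Theorem~\ref{th:old}(2). Over an oracle of finite rank the operators are definable from the oracle and one set $H\subseteq\nat$, which we call a clock. At width one the clock is itself definable, and Theorem~\ref{th:old} is recovered. At width two it cannot be dispensed with.

\begin{theorem}\label{th:two}
There are an oracle $t$ of width at most $2$ with a decidable theory, and a formula which has a solution over $t$ but no solution definable in $t$.
\end{theorem}

One would like to remove the rank hypothesis from Theorem~\ref{th:comp}. The next theorem shows that this is impossible, even if the width grows arbitrarily slowly.

\begin{theorem}\label{th:wide}
Let $f:\nat\to\nat\setminus\{0\}$ be recursive, nondecreasing and unbounded. Let $s$ be any recursive oracle and let $\vp$ have a solution over $s$. There are an oracle $t$ and a formula $\vp'$ such that
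\begin{enumerate}[\em(1)]
\item $\Th(t)$ is decidable and $w_t(n)\le f(n)$ for all $n$;
\item a set computes a solution of $\vp'$ over $t$ iff it computes a solution of $\vp$ over $s$.
\end{enumerate}
\end{theorem}

An oracle with a decidable theory is recursive, so no worse behaviour is possible. We obtain the exact range of widths, and the answer to the question quoted above.

\begin{corol}\label{cor:wide}
\begin{enumerate}[\em(1)]
\item Let $f:\nat\to\nat\setminus\{0\}$ be recursive and nondecreasing. The conditions of Theorem~\ref{th:comp} are equivalent for all oracles with $w_t\le f$ iff $f$ is bounded.
\item There is a set $S\subseteq\{0,1\}^*$ such that the binary tree expanded by $S$ has a decidable monadic theory, while some formula $\psi(Z,S)$ is satisfiable in it and every witness computes Kleene's $\mathcal O$. In particular, no witness is recursive or even hyperarithmetical.
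\end{enumerate}
\end{corol}

Theorem~\ref{th:comp} is also sharp with respect to rank. Recall that a tree is \emph{regular} if it has finitely many distinct subtrees. The following oracle has at most one subtree of infinite rank on each level.

\begin{theorem}\label{th:branch}
There is an oracle $t$ with a decidable theory and a non-computable synthesis problem, such that all subtrees of $t$ rooted outside one branch are regular.
\end{theorem}

Finally, we return to predicates. Problems 4 and 5 of \cite{R07} ask whether a specification $\vp(X,Y,\bP)$ has a \emph{finite state} solution. In Problem 4 the automaton reads both $X$ and $\bP$, and in Problem 5 it reads only $X$. It was left open whether these problems are computable whenever $\tuple{\nat,<,\bP}$ has a decidable theory.

\begin{theorem}\label{th:fs}
There is $\bP\subseteq\nat$ such that $\tuple{\nat,<,\bP}$ has a decidable monadic theory, and Problems 4 and 5 for $\bP$ are undecidable.
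\end{theorem}

Section~\ref{sec:game} restates the problem as a game and states the main theorem. Section~\ref{sec:comp} derives Theorem~\ref{th:comp} from it. Section~\ref{sec:back} collects the background, and Section~\ref{sec:fs} proves Theorem~\ref{th:fs}. Section~\ref{sec:rank} studies parity automata on trees of finite rank, and Section~\ref{sec:main} proves the main theorem. Theorem~\ref{th:two} is proved in Section~\ref{sec:two}, and Theorems~\ref{th:wide} and~\ref{th:branch} in Section~\ref{sec:wide}. Section~\ref{sec:conc} discusses related work and what remains open.

\section{Games with an Oracle and the Main Definability Result}\label{sec:game}

The game $\mG^t_\vp$ has $\omega$ rounds. In round $n$, Player I chooses $X(n)\in\{0,1\}$ and then Player II chooses $Y(n)\in\Delta$. Player II wins if $\omega\models\vp(X,Y,t[X])$. The strategies of Player I are SC-operators, those of Player II are C-operators, and the winning strategies of Player II are the solutions of $\vp$ over $t$.

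We represent a play inside the tree by the branch $X$, with $Y(n)$ written at the node $X(0)\cdots X(n)$. A formula of the monadic logic of the tree \emph{defines} a strategy if it holds exactly for the plays consistent with that strategy. For $H\subseteq\nat$, let $(t,H)$ be the expansion of $t$ by the set of nodes whose depth lies in $H$.

\begin{theorem}[Main]\label{th:main}
From $\vp$ and $m$ one can compute a sentence $\WIN_\vp$ and formulas $\St^{I}_{\vp,m}(X,Y,H)$ and $\St^{II}_{\vp,m}(X,Y,H)$ such that the following hold for every oracle $t$ of rank $\le m$.
\begin{enumerate}[\em(1)]
\item Player II wins $\mG^t_\vp$ if $t\models\WIN_\vp$, and Player I wins otherwise.
\item There is an infinite $H\subseteq\nat$ such that, for every infinite $H'\subseteq H$, the formula of the winner defines a winning strategy in $(t,H')$.
\item The set $H$ and the strategy defined in $(t,H)$ are computable from $\Th(t)$, uniformly in $\vp$, $m$ and $t$.
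\item If $t(u)=\bP(|u|)$ for all $u$, then $H$ and this strategy are definable in $\tuple{\nat,<,\bP}$, by formulas that are computable from $\vp$ and $m$ and do not depend on $\bP$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{th:comp}}\label{sec:comp}

We begin with an observation about tree automata, which are recalled in Section~\ref{sec:back}. It holds for every oracle.

\begin{lemma}\label{lem:runs}
From a parity tree automaton $\aut$ and a transition $\tau$ leaving an initial state, one can compute a formula $\vp_\tau$ with the following property. The solutions of $\vp_\tau$ over $t$ are the accepting runs of $\aut$ on $t$ that have $\tau$ at the root.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of transitions. The formula says that $\tau,Y(0),Y(1),\dots$ is a consistent sequence of transitions along the branch $X$, that it reads $P$, and that it satisfies the parity condition. A C-operator is the same thing as a labelling of the non-root nodes by $\Delta$.
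\end{proof}

If (1) holds, Lemma~\ref{lem:runs} lets us decide whether a given automaton accepts $t$, and (2) follows. If (2) holds, fix $m$ such that $t$ has rank $\le m$. Parts (1) and (3) of Theorem~\ref{th:main} then give (3). Finally, (3) implies (1), since the two players cannot both have winning strategies.\qed

\section{Background on Trees, Logic and Automata}\label{sec:back}

\subsection{Trees and automata}
We write $a(s,s')$ for the tree with root label $a$, left subtree $s$ and right subtree $s'$. The monadic logic of a tree has the prefix order, the two successor relations and the labels. Labellings by finite alphabets are coded by tuples of sets.

A \emph{parity tree automaton} has finitely many states, some of them initial, and a colour in $\nat$ for each state. A transition specifies a state, a letter, and a state for each of the two children. A \emph{run} assigns transitions to the nodes consistently. It is \emph{accepting} if on each branch the least colour seen infinitely often is even. Runs start in an initial state unless another state is named. In a \emph{B\"uchi} automaton the requirement is instead that each branch visits an accepting state infinitely often.

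We use the following classical results; see \cite{GTW02} for proofs.
\begin{enumerate}[(F1)]
\item Every MLO formula over $\omega$ is effectively equivalent to a deterministic parity word automaton.
\item Monadic formulas over trees and parity tree automata are effectively equivalent. Satisfiability is decidable, and a regular model of a satisfiable sentence can be computed. The theory of a regular tree is decidable uniformly from its finite presentation \cite{Rab69,Rab72}.
\item In a parity game with finitely many colours, on an arena of any size, one of the players has a memoryless winning strategy \cite{EJ91}. On a finite arena it can be computed.
\end{enumerate}
By (F2), from a formula $\psi(Z)$ we can compute an automaton whose transitions carry output letters, such that the outputs of its accepting runs on $t$ are exactly the witnesses of $\psi$ in $t$.

\subsection{Types}
Fix the alphabet. Write $s\equiv_k s'$ if every parity tree automaton with at most $k$ states and colours at most $k$ accepts $s$ and $s'$ from the same states. The classes of $\equiv_k$ are called \emph{$k$-types}. There are finitely many, and each is effectively definable by a sentence. Replacing finitely many disjoint subtrees by subtrees of the same $k$-types preserves the $k$-type.

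\subsection{Finite actions}
A \emph{bottom component} of a finite directed graph is a strongly connected component that no edge leaves.

\begin{lemma}\label{lem:sweep}
Let an alphabet act deterministically on a finite set $Q$, and let $B$ be a set of transitions. Suppose that from each $q\in Q$ some word $w_q$ uses a transition of $B$. Then a concatenation of $|Q|$ of the words $w_q$ uses a transition of $B$ from every state.
\end{lemma}
\begin{proof}
Treat the starting states one at a time. If the word built so far leads from the current starting state to $q$, append $w_q$.
\end{proof}

\section{Finite State Synthesis: Proof of Theorem \ref{th:fs}}\label{sec:fs}

Let $s(e)$ be $e+1$ plus the halting time of the $e$-th Turing machine on empty input, and let $s(e)=\infty$ if the machine does not halt. For $n\ge1$, $e\le n$ and $b\in\{0,1\}$, define the \emph{block}
\[B_n(e,b)=0^e\,1\,0^L\,1\,b,\qquad
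L=\begin{cases}n!+s(e)!&\text{if $b=1$ and $s(e)\le n$,}\\ n!&\text{otherwise.}\end{cases}\]
\emph{Stage $n$} is the concatenation, in lexicographic order, of all sequences of $n$ blocks $B_n(e,b)$. The characteristic string of $\bP$ is the concatenation of stages $1,2,\dots$. It is recursive, and a finite automaton can parse it into blocks.

\begin{lemma}
The monadic theory of $\tuple{\nat,<,\bP}$ is decidable.
\end{lemma}
\begin{proof}
Take a deterministic parity word automaton with $r$ states. The \emph{effect} of a word gives, for each starting state, the state reached and the least colour seen. For $L\ge2r$, the effect of $0^L$ depends only on $L$ modulo $r!$.

Put $N=2r+r!$ and let $n\ge N$. In $B_n(e,b)$ we have $L\equiv s(e)!\pmod{r!}$ if $b=1$ and $s(e)<r$, and $L\equiv0\pmod{r!}$ otherwise. So the effect of $B_n(e,b)$ does not depend on $n$. If $e>N$, choose $e'\in[2r,N]$ congruent to $e$ modulo $r!$. Since $s(e),s(e')>r$, the blocks $B_n(e,b)$ and $B_n(e',b)$ have the same effect. Thus all stages $n\ge N$ have the same set $E$ of block effects, and we can compute $E$.

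From stage $N$ on, the sequence of block effects contains every word over $E$ infinitely often. By Lemma~\ref{lem:sweep}, the run, observed between blocks, enters a bottom component of the action of $E$. By the same lemma it then uses every transition of that component infinitely often. We simulate the run until it is past stage $N$ and inside a bottom component. The least colour on the transitions of this component decides acceptance.
\end{proof}

Let $\vp_e(X,Y,P)$ say the following. If $X=P$, then in all but finitely many blocks that begin with $0^e1$, the value of $Y$ at the second $1$ equals the last letter of the block.

Suppose that $s=s(e)$ is finite. In stages $n>s$, the last letter of $B_n(e,b)$ is $1$ iff $(s+1)!$ does not divide $L$. A finite automaton that reads only $X$ can test this. So $\vp_e$ is a positive instance of both problems.

Suppose that $s(e)=\infty$, and run an automaton with $r$ states on $X=\bP$. The blocks $B_n(e,0)$ and $B_n(e,1)$ differ only in the last letter, so from each state the automaton errs on one of them. By Lemma~\ref{lem:sweep}, some sequence of $r$ such blocks causes an error from every state. This sequence occurs in stage $n$ whenever $n\ge\max(r,e)$. Hence there are infinitely many errors, and $\vp_e$ is a negative instance of both problems.

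The halting problem therefore reduces to Problem 4 and to Problem 5.\qed

\section{Parity Automata on Trees of Finite Rank}\label{sec:rank}

We show that on trees of bounded rank a parity automaton can be replaced by a B\"uchi automaton. The proof adapts the ranking method of Kupferman and Vardi \cite{KV01,KV05}.

\begin{theorem}\label{th:buchi}
From a parity tree automaton $\aut$ and a number $m$, one can compute a B\"uchi tree automaton $\bu$, and a map from its transitions to those of $\aut$, such that
\begin{enumerate}[\em(1)]
\item every accepting run of $\bu$ on a tree is mapped to an accepting run of $\aut$ on that tree;
\item if $t$ has rank $\le m$ and $\aut$ accepts $t$, then $\bu$ accepts $t$.
\end{enumerate}
\end{theorem}

\subsection{The automaton}
Let $\aut$ have $N$ states. The automaton $\bu$ guesses a run of $\aut$. For each odd colour $p$ it also guesses a labelling $r_p$ of the nodes by numbers in $\{0,\dots,2mN\}$, and checks the following.
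\begin{enumerate}[(a)]
\item If $u$ and its child $v$ both have colour $\ge p$, then $r_p(v)\le r_p(u)$.
\item If $u$ has colour $p$, then $r_p(u)$ is even.
\item Each branch has infinitely many nodes with colour $<p$ or with $r_p$ odd.
\end{enumerate}
The conditions (c) for the various $p$ are merged into one B\"uchi condition by a cyclic counter.

Suppose that on some branch the least colour seen infinitely often is an odd $p$. By (a), $r_p$ is eventually constant on this branch, and by (b) the constant is even. This contradicts (c), and proves (1).

\subsection{Construction of the labellings}
Let $t$ have rank $\le m$ and be accepted by $\aut$. Every subtree of $t$ has rank $\le m$, because the subtrees of $t_u$ at depth $n$ are subtrees of $t$ at depth $|u|+n$.

Consider the parity game whose positions are pairs $(s,q)$, where $s$ is a subtree of $t$ and $q$ is a state. Equal subtrees are identified. One player picks a transition from $q$ that reads the root of $s$, and the opponent picks a direction. The first player wins from $t$ and some initial state. By (F3), there is thus an accepting run in which the transition at a node $u$ depends only on $t_u$ and the state $q_u$ at $u$. Fix such a run and an odd colour $p$.

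Let $G_0$ be the graph whose vertices are the triples $(|u|,t_u,q_u)$ with $q_u$ of colour $\ge p$. Its edges lead from the triple of a node to the triples of its children, when these are vertices. By the choice of the run, every infinite path of $G_0$ lifts to a final segment of a branch. So it has only finitely many vertices of colour $p$. Define induced subgraphs $G_0\supseteq G_1\supseteq\cdots$ as follows:
\begin{itemize}
\item $G_{2i+1}$ consists of the vertices from which an infinite path of $G_{2i}$ starts;
\item $G_{2i+2}$ consists of the vertices of $G_{2i+1}$ from which a vertex of colour $p$ is reachable in $G_{2i+1}$, in zero or more steps.
\end{itemize}
By induction, each $G_i$ is closed under predecessors in $G_0$.

\begin{lemma}\label{lem:bound}
If $s$ has rank $\le k$, then no vertex $(n,s,q)$ belongs to $G_{2kN+1}$.
\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ is vacuous. Let $k=a+w$ as in Definition~\ref{def:rank}, and let $v=(n,s,q)$. Let $W_i$ be the lower limit, over the levels, of the number of vertices of $G_{2i+1}$ on that level that are reachable from $v$. By the induction hypothesis, $W_{aN}\le wN$.

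Suppose that $v\in G_{2i+1}$. Every vertex of $G_{2i+1}$ has a successor in $G_{2i+1}$, so $W_i\ge1$. Moreover, some vertex $v'$ reachable from $v$ in $G_{2i+1}$ cannot reach colour $p$ in $G_{2i+1}$. Otherwise we could build a path on which $p$ occurs infinitely often. An infinite path of $G_{2i+1}$ from $v'$ avoids $G_{2i+2}$ and meets every sufficiently deep level. Hence $W_{i+1}\le W_i-1$, provided $W_i$ is finite.

If $v$ belonged to $G_{2kN+1}$, we would get $1\le W_{kN}\le W_{aN}-wN\le0$.
\end{proof}

In particular $G_{2mN+1}$ is empty. For a node $u$ of colour $\ge p$, let $r_p(u)$ be the largest $i$ such that the triple of $u$ lies in $G_i$. At the other nodes put $r_p(u)=0$.

Condition (a) holds by closure under predecessors. Condition (b) holds because a vertex of colour $p$ in $G_{2i+1}$ lies in $G_{2i+2}$. For (c), take a branch whose colours are eventually $\ge p$. On it $r_p$ is eventually constant. The constant cannot be $2i$, since the vertices of an infinite path of $G_{2i}$ lie in $G_{2i+1}$. This completes the proof of Theorem~\ref{th:buchi}.\qed

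\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Clocks}
Let a B\"uchi automaton $\bu$ accept a tree $t$. Call a pair $(u,b)$ \emph{live} if $\bu$ accepts $t_u$ from the state $b$. Liveness is definable in $t$, and is decidable relative to $\Th(t)$.

For $n>|u|$, an \emph{$n$-fragment} for $(u,b)$ is a partial run from $b$ on the nodes of depth less than $n$ that extend $u$, with two properties. First, each path through the fragment visits an accepting state. Second, the states sent to the nodes of depth $n$ form live pairs with these nodes. By K\"onig's lemma, every live pair has an $n$-fragment for some $n$. An $n$-fragment extends to an $n'$-fragment for every $n'>n$.

Let $H\subseteq\nat$ be infinite, and list $H\cup\{0\}$ as $h_0<h_1<\cdots$. We call $H$ a \emph{clock} if, for all $i$, every live pair $(u,b)$ with $|u|=h_i$ has an $h_{i+1}$-fragment. Infinite subsets of clocks are clocks. Each level is finite, so we obtain a clock by always taking the least possible $h_{i+1}$. This \emph{least clock} is computable from $\Th(t)$.

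\begin{lemma}\label{lem:clock}
From $\bu$ one can compute a formula which, for every tree $t$ accepted by $\bu$ and every clock $H$, defines in $(t,H)$ an accepting run of $\bu$. This run is uniformly computable from $\Th(t)$ and $H$.
\end{lemma}
\begin{proof}
Order the states and the transitions linearly. Compare two fragments with the same domain at the lexicographically first node where they differ. The domain is finite, so this is a linear order, and it is definable.

Start at the root with the least live initial state. At each node $u$ of depth $h_i$, which has received a state $b$, use the least $h_{i+1}$-fragment for $(u,b)$. The resulting run is accepting, since every branch visits an accepting state between any two consecutive depths $h_i$.

The domain of the fragment at $u$ is definable in $(t,H)$: it consists of $u$ and its descendants that are reached without entering another node with depth in $H$. Hence the description above is a monadic formula with exactly one solution. Each fragment is found by a finite search, given $H$, the labels and the live pairs.
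\end{proof}

\subsection{Strategies}
Let $\da$ be a deterministic parity automaton for $\vp$, with states $Q$ and transition function $\delta$. The game $\mG^t_\vp$ is a parity game on positions $(u,q)$. Player I picks $x$, Player II picks $y$, and the play moves to $(ux,\delta(q,(x,y,t(u))))$.

A memoryless strategy of Player I is a labelling $Z$ of the tree by maps $Q\to\{0,1\}$. One of Player II is a labelling by maps $Q\times\{0,1\}\to\Delta$. A play is a labelled branch. So we can compute formulas $\psi^I(Z)$ and $\psi^{II}(Z)$ saying that $Z$ is a winning memoryless strategy of the respective player. By (F3), exactly one of them is satisfiable in $t$. Put $\WIN_\vp=\exists Z\,\psi^{II}(Z)$. This gives (1).

For each player $J$, take an automaton whose accepting runs output the witnesses of $\psi^J$, and let $\bu^J$ be the B\"uchi automaton obtained from it by Theorem~\ref{th:buchi}. Let $\St^J_{\vp,m}(X,Y,H)$ say that the play $(X,Y)$ is consistent with the labelling $Z$ output by the run of $\bu^J$ from Lemma~\ref{lem:clock}.

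If $t$ has rank $\le m$ and $J$ is the winner, then $\bu^J$ accepts $t$, and each of its accepting runs outputs a winning strategy. Take for $H$ the least clock of $\bu^J$ on $t$. Parts (2) and (3) follow from Lemma~\ref{lem:clock}.

For (4), let $t(u)=\bP(|u|)$. Consider a tree formula whose parameters are unions of levels and one labelled branch. The acceptance game of its automaton can be played on triples consisting of a depth, a state, and a bit telling whether the play is still on the branch. Memoryless strategies in this game are tuples of subsets of $\nat$. As in \cite[Section 6]{R07}, the formula therefore translates effectively into an MLO formula over $\omega$ with the corresponding parameters.

Apply this translation to $\WIN_\vp$, to $\St^J_{\vp,m}$, and to the statement that every live pair of depth $n$ has an $n'$-fragment. The last translation makes the least clock definable in $\tuple{\nat,<,\bP}$. Substituting its definition for $H$ gives (4).\qed

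\section{Oracles of Width Two: Proof of Theorem \ref{th:two}}\label{sec:two}

\subsection{The oracle}
Let $w_i$ be the concatenation of all binary words of length $i$, in lexicographic order. Put
\[y_i=w_iw_{i-1}\cdots w_1,\qquad x_i=1^{n_i}y_i,\]
where $n_i\ge i$ is least such that $|x_i|\equiv1\pmod{i!}$. List $x_1,x_2,\dots$ in this order, with each $x_i$ repeated $i!$ times. The entries $z_0,z_1,\dots$ of this list are the \emph{tracks}. Let $a_j=|z_0\cdots z_{j-1}|$. We say that $z_j$ \emph{starts} at depth $a_j$.

A node is \emph{marked} if it has the form $vz_j$ with $|v|=a_j$. The oracle $t$ has label $1$ at the marked nodes and $0$ elsewhere.

If $u=vz$, where $|v|=a_j$ and $z$ is a nonempty prefix of $z_j$, put $\pos(u)=|z|$. For all other nodes put $\pos(u)=0$. The subtree $t_u$ is determined by $|u|$ and by whether $\pos(u)=0$. So $t$ has width at most $2$.

The specification is
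\[\big(\forall n\ X(n+1)=Y(n)\big)\ \rightarrow\ P(n)=1\text{ for infinitely many }n.\]
Player II wins by spelling out the tracks. A definable solution would give a definable branch with infinitely many marked nodes, namely the branch with $X(0)=0$ and $X(n+1)=Y(n)$ for all $n$. We show that there is no such branch, and that $\Th(t)$ is decidable.

\subsection{Pieces}
Fix a parity tree automaton $\aut$ over $\{0,1\}\times\{0,1\}$. The first bit is the mark. The second bit will designate one node, and it is $0$ unless stated otherwise.

A \emph{piece} is a finite binary tree whose inner nodes are marked or unmarked and whose leaves are \emph{holes}. The trivial piece is a single hole. A \emph{piece at $v$} is a finite initial part of $t_v$, with the marks of $t$ at its inner nodes.

A partial run on a piece gives each hole a pair: the state at the hole, and the least colour on the path to it. The set of these pairs is the \emph{outcome} of the partial run. The \emph{profile} of the piece is the set of pairs $(q,O)$ such that some partial run from $q$ has outcome $O$.

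\begin{lemma}\label{lem:tile}
Suppose that a tree is tiled by nontrivial pieces that all have the same profile. Then the set of states from which $\aut$ accepts the tree depends only on this profile, and is computable from it.
\end{lemma}
\begin{proof}
Consider the following finite parity game. In a state $q$, one player chooses $O$ with $(q,O)$ in the profile. The opponent chooses $(q',c)\in O$, the colour $c$ is emitted, and the play moves to $q'$. An accepting run gives the first player a winning strategy: she plays the outcome of the run on the current piece, and moves to a hole carrying the pair chosen by the opponent. Conversely, a winning strategy selects partial runs on the successive pieces, and their union is an accepting run.
\end{proof}

Call two pieces \emph{equivalent} if both or neither is trivial, they have the same profile, and they also have the same profile when the second bit is set to $1$ at all marked nodes. This is a computable congruence with a finite number $c$ of classes. Let $\Box$ be the class of the trivial piece, and $\mu$ the class of a marked node with two holes. Write $\tuple{\alpha,\beta}$ for the class of an unmarked root above pieces of classes $\alpha$ and $\beta$. Put
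\[\ell_0(\alpha)=\tuple{\alpha,\Box},\qquad \ell_1(\alpha)=\tuple{\Box,\alpha},\qquad \dbl(\alpha)=\tuple{\alpha,\alpha},\]
and $\ell_{b_1\cdots b_n}=\ell_{b_1}\circ\cdots\circ\ell_{b_n}$. The \emph{path piece} of a word $z$ is an unmarked path $z$ leading to one marked node, with holes at all remaining children. Its class is $\ell_z(\mu)$. Let $\pi=c!$. For any map on the classes, all powers whose exponent is a positive multiple of $\pi$ are equal.

We now choose some data, all of it computable from $\aut$.
\begin{itemize}
\item By Lemma~\ref{lem:sweep}, some word sends every class into a bottom component of the action of $\ell_0,\ell_1$. This word is a factor of some $w_{i_0}$. Hence $\ell_{y_{i_0}}(\mu)$ lies in a bottom component $\Lambda$. The path piece of any word ending in $y_{i_0}$ has its class in $\Lambda$.
\item Let $\Gamma$ be the closure of $\Lambda\cup\{\Box\}$ under $\tuple{\cdot,\cdot}$. Every element of $\Gamma$ is the value of a term of height less than $c$.
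\item Let $M$ be the monoid of maps on $\Gamma$ generated by $\alpha\mapsto\tuple{\alpha,\gamma}$ and $\alpha\mapsto\tuple{\gamma,\alpha}$, for $\gamma\in\Gamma$. These generators have \emph{directions} $0$ and $1$, respectively. Choose $e\in M$ with $eM$ of least size. For each $j\in M$ we have $ejM=eM$, so $e\circ j\circ j'=e$ for some $j'\in M$. Write $e$ as a composition of generators, and let $d$ be their word of directions, outermost first.
\item Put $p=\dbl^\pi(e(\Box))$. Then $p\in\Gamma$ and $p\neq\Box$.
\end{itemize}
Choose $a\ge1$ with $|d|+a\equiv1\pmod\pi$, and choose $I$ larger than $i_0$, $2c+\pi$ and $\pi(|d|+a)$. A node is \emph{late} if it is deeper than the start of the first copy of $x_I$. It is \emph{good} if it is late and $\pos\le2c$.

Every $x_i$ with $i\ge I$ begins with $1^{2c+\pi}$. So good nodes are unmarked, and the left child of a late node with $\pos<2c$ has $\pos=0$. Note also that $\pos$ grows by at most one from a node to its child.

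\begin{lemma}\label{lem:realize}
Let $v$ be late with $\pos(v)\le1$. For every $\gamma\in\Gamma$ there is a piece at $v$ of class $\gamma$ whose holes are good. If $\gamma\in\Lambda$, it can be taken to be the path piece of a word with a $0$ among its first $c$ letters.
\end{lemma}
\begin{proof}
Place at $v$ a term for $\gamma$ of height less than $c$, using height $0$ if $\gamma\in\Lambda$. Its inner nodes are unmarked in $t$, and its leaves have $\pos\le c$. Leaves labelled $\Box$ become holes.

Let $v'$ be a leaf labelled $\lambda\in\Lambda$. Take $i\ge I$ so large that all copies of $x_i$ start at depths greater than $|v'|+c$. The class $\ell_{0^\pi x_i}(\mu)$ lies in the component $\Lambda$. Hence there is $z$ with $|z|<c$ and $\ell_{z0^\pi x_i}(\mu)=\lambda$. The starting depths of the $i!$ copies of $x_i$ cover all residues modulo $\pi$. So one copy starts at depth $|v'z|+r$, where $r$ is a positive multiple of $\pi$.

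Follow the path $z0^rx_i$ from $v'$. Along $z$ we have $\pos<2c$, along $0^r$ we have $\pos=0$, and along $x_i$ we follow a track to its marked end. Thus the path piece of $z0^rx_i$ is a piece at $v'$, and all its holes have $\pos\le2c$. Its class is $\lambda$.
\end{proof}

\begin{lemma}\label{lem:absorb}
At every good node there is a piece of class $p$ whose holes are good.
\end{lemma}
\begin{proof}
Let $v$ be good. By Lemma~\ref{lem:realize} we may assume that $\pos(v)\ge1$. Then $v$ lies on a track $x_i$ with $i\ge I$. The factor $w_i$ of this track begins at least $\pi$ letters after $v$ and contains $(d1^a)^\pi$. So the part of the track after $v$ has the form $h\,d\,1\,h'$, where $|h|$ is a positive multiple of $\pi$ and $h'$ ends in $y_{i_0}$.

We build the piece along the track. Each child that leaves the track has $\pos=0$. By Lemma~\ref{lem:realize} we may attach to it a piece of any class in $\Gamma$, with good holes.

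At $vhd1$ take the path piece of $h'$. Its holes are good, and its class $\lambda$ lies in $\Lambda$. Let $j(\alpha)=\tuple{\alpha,\lambda}$, and choose $j'\in M$ with $e\circ j\circ j'=e$. At $vhd0$ attach a piece of class $j'(\Box)$. The piece at $vhd$ then has class $j(j'(\Box))$.

Along $d$, attach the side classes that occur in the generators of $e$. The piece at $vh$ then has class $e(j(j'(\Box)))=e(\Box)$.

Finally, go up along $h$. At each step attach a side piece of the same class as the piece built so far. The piece at $v$ has class $\dbl^{|h|}(e(\Box))=p$.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lem:absorb}, the subtree at any good node is tiled by pieces of class $p$. By Lemma~\ref{lem:tile}, all these subtrees are accepted from one and the same set $R$ of states, and $R$ is computable from $\aut$. All nodes of the first late level are good. So we can decide whether $\aut$ accepts $t$, by a finite search above that level. Since $\aut$ was arbitrary, $\Th(t)$ is decidable.

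Now suppose that a branch with infinitely many marked nodes is definable. Choose $\aut$ to accept $t$ with a designated node $u$ iff $u$ lies on this branch. Take a marked node $u$ on the branch at the end of a track $x_i=1x'$ with $i\ge I$. Write $u=vx'$, so that $v$ is late and $\pos(v)=1$.

The path piece of $x'$ at $v$ has good holes, and its class lies in $\Lambda$. Lemma~\ref{lem:realize} gives an equivalent path piece at $v$, with good holes, for a word $z'$ that has a $0$ among its first $c$ letters. Since $x'$ begins with $1^c$, the nodes $u$ and $u'=vz'$ are incomparable.

Take an accepting run with $u$ designated. Its states at the holes of the first piece belong to $R$. Each of the two pieces has exactly one marked node, so their profiles agree when that node is designated. Hence there is a partial run on the second piece, with $u'$ designated, that has the same state at $v$ and has states from $R$ at the holes. Complete it by accepting runs below the holes, and keep the old run outside the subtree at $v$. This is an accepting run with $u'$ designated. So $u'$ also lies on the branch, a contradiction.\qed

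\section{Oracles of Infinite Rank}\label{sec:wide}

\subsection{Masks}
Fix an alphabet containing a letter $\#$. The tree $\comb(s_0s_1\cdots)$ has label $\#$ on its \emph{spine}, the nodes $1^n$, and has the \emph{tooth} $s_n$ at $1^n0$. For a nonempty finite sequence $z$ of trees, put
\[C_z[s]=\comb(z\,s\,z\,z\,z\cdots).\]
The position of $s$ is called the hole. The next lemma hides the content of the hole from all small automata.

\begin{lemma}\label{lem:mask}
Let $\K$ be a nonempty class of trees defined by a sentence. From $k$ one can compute a sequence $z$ of regular trees in $\K$ such that $C_z[s]\equiv_kC_z[s']$ for all $s,s'\in\K$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of $k$-types of trees in $\K$. By (F2) we can compute $\Gamma$, and a regular representative in $\K$ for each of its elements. We identify the elements with their representatives.

A run on a comb consists of a run along the spine and runs on the teeth. So the $k$-type of a comb depends only on the sequence of $k$-types of its teeth, and the sequences that produce a given $k$-type form an $\omega$-regular language. Hence there is a morphism $h$ from $\Gamma^+$ onto a finite semigroup $S$ such that, for $u_i\in\Gamma^+$, the $k$-type of $\comb(u_0u_1\cdots)$ is determined by $h(u_0),h(u_1),\dots$; see \cite{PP04}.

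Let $e$ be an idempotent in the minimal ideal of $S$. Then $eSe$ is a group with identity $e$. Choose $z$ with $h(z)=e$. For $\gamma\in\Gamma$ put $v=z\gamma z$, and choose $y$ such that $h(y)$ is the inverse of $h(v)$ in $eSe$. Since $h(yv)=h(vy)=h(z)$, the sequences
\[v\,z\,z\,z\cdots,\qquad v(yv)(yv)\cdots=(vy)(vy)\cdots,\qquad z\,z\,z\cdots\]
give combs of the same $k$-type. So the $k$-type of $C_z[\gamma]$ does not depend on $\gamma$.

For a given $z$, the required property can be tested on the regular representatives. Thus $z$ can be found by search.
\end{proof}

When $\K$ is fixed, we write $C_k$ for the context so obtained, and call it the $k$-th \emph{mask}.

\subsection{Proof of Theorem \ref{th:wide}}
Let $\da$ be a deterministic parity automaton for $\vp$, with colours in $\{2,\dots,d\}$, where $d$ is even. A \emph{game tree} labels each node with an owner, Eve or Adam, and a colour in $\{1,\dots,d\}$. The owner of a node chooses the next child. Eve wins a play if the least colour seen infinitely often is even. Let $\#$ be the label (Adam, $d$). Let $\K$ be the class of game trees in which Eve wins from the root. This class is definable.

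\medskip\noindent\emph{Step 1: a game that Eve wins from every node.}
Consider the parity game for $\mG^s_\vp$ from Section~\ref{sec:main}, with Adam as Player I and Eve as Player II. In each round, give Eve the extra option to \emph{restart}. A restart passes through a node of colour $1$ and returns to the initial position. Implement her finite choices by binary choices at nodes of colour $d$, and unfold the arena. The result is a recursive game tree $g$.

Eve wins $g$ from every node: she restarts at the first opportunity and then follows a solution of $\vp$. Also, every solution computes a winning strategy in $g$.

Conversely, let $\sigma$ be winning for Eve in $g$. Some node consistent with $\sigma$, either the root or a node that immediately follows a restart, has the property that $\sigma$ never restarts below it. Otherwise Adam could force infinitely many restarts and win. Below this node $\sigma$ is a solution of $\vp$. So $\sigma$ computes a solution.

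\medskip\noindent\emph{Step 2: inserting the masks.}
Let $D_j[s']$ be the complete binary tree with $d_j\ge1$ levels of nodes labelled $\#$, followed by a copy of $s'$ at each node of depth $d_j$. The numbers $d_j$ will be chosen recursively in Step 4. For $u\in\{0,1\}^j$ define
\[t^u=D_j\big[C_j[\hat t^{\,u}]\big],\qquad \hat t^{\,u}=g(u)\big(t^{u0},t^{u1}\big),\]
and put $t=t^\varepsilon$. These equations determine a recursive game tree.

A play in $t$ does one of three things.
\begin{itemize}
\item It stays forever on a spine. Then Eve wins.
\item It enters a regular tooth of a mask. This tooth is in $\K$, and by (F3) we can compute a winning strategy for Eve in it.
\item It passes through infinitely many holes. Then it is a play of $g$ with nodes of the largest colour $d$ inserted, and it has the same winner as that play.
\end{itemize}
The same holds for plays in each $\hat t^{\,u}$. Since Eve wins $g$ from every node, all the trees $\hat t^{\,u}$ lie in $\K$. Moreover, a winning strategy in $g$ computes one in $t$. Conversely, a winning strategy in $t$ computes one in $g$: let Adam always go left in $D_j$ and always go to the hole in $C_j$.

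Let $\vp'(X,Y,P)$ say: if $X(n+1)=Y(n)$ whenever the label $P(n+1)$ belongs to Eve, then the least colour occurring infinitely often in $P$ is even. The root of $t$ belongs to Adam. So the solutions of $\vp'$ over $t$ are Eve's winning strategies, extended by arbitrary values at Adam's nodes. With Step 1, this proves (2).

\medskip\noindent\emph{Step 3: decidability.}
Take an automaton with at most $k$ states and colours at most $k$, and fix a regular tree $r\in\K$. The tree $t$ contains finitely many copies of the trees $C_k[\hat t^{\,u}]$ with $|u|=k$. Replace each of them by $C_k[r]$. By Lemma~\ref{lem:mask} this preserves the $k$-type. The new tree is regular, and its presentation is computable from $k$. So we can decide whether the automaton accepts $t$.

\medskip\noindent\emph{Step 4: width.}
All copies of $C_j$ begin at the same depth $n_j$. Above depth $n_0$ the width is $1$. Let $n_j\le n<n_{j+1}$. A subtree at depth $n$ is of one of two kinds. It may lie in a regular part of one of $C_0,\dots,C_j$, that is, in a regular tooth or in the comb beyond the hole. The number of such subtrees has a bound $c_j$, computable from the masks alone. Otherwise it is determined by $n$ and a node of $g$, whose depth is $j$ or $j+1$ according to $n$. Hence $w_t(n)\le c_j+2^{j+1}$.

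Choose $d_j$ so large that $f(n_j)\ge c_j+2^{j+1}$. This proves (1).\qed

\subsection{Proof of Corollary \ref{cor:wide}}
There is a recursive sequence of trees $T_e\subseteq\nat^*$ such that the set of $e$ for which $T_e$ has an infinite path is $\Sigma^1_1$-complete \cite{Rog67}. Put $s(u)=1$ iff $u=0^e10^{k_1}1\cdots0^{k_l}1$ with $(k_1,\dots,k_l)\in T_e$. Let $Z$ be the set of nodes that lie on a branch with infinitely many labels $1$. This set is definable in $s$. Also $0^e1\in Z$ iff $T_e$ has an infinite path, so $Z$ computes $\mathcal O$.

Apply Lemma~\ref{lem:runs} to an automaton whose accepting runs on $s$ output $Z$. We obtain a formula that has solutions over $s$, all of which compute $\mathcal O$. For any unbounded $f$, Theorem~\ref{th:wide} transfers this to an oracle $t$ with a decidable theory and $w_t\le f$. Together with Theorem~\ref{th:comp}, this proves (1).

For (2), number the labels of $t$ by $1,2,\dots$. Let $\bar u$ be obtained from $u$ by replacing each letter $b$ by $1b$, and put $S=\{\bar u\,0^{t(u)}:u\in\{0,1\}^*\}$. The tree labelled by $S$ arises from $t$ by replacing each node with a regular context that depends only on its label and has one place for each child. Automata on it therefore translate into automata on $t$, and its theory is decidable. The tree $t$ is interpreted on the nodes $\bar u$. Let $\psi(Z,S)$ say that $Z$ codes a solution of $\vp'$ in this interpretation.\qed

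\subsection{Proof of Theorem \ref{th:branch}}
We use the alphabet $\{\#,\bot,a,?,0,1\}$. Let $\K$ be the class of trees in which one can choose a \emph{preferred} child of every node, so that each branch either meets $\bot$ or eventually takes only preferred children. This class is definable, and it contains the constant tree $t_\bot$.

For a string $W\in\{a,?,0,1\}^\omega$ define
\[t^j=C_j\big[W(j)(t^{j+1},t_\bot)\big],\qquad t=t^0.\]
The \emph{main branch} is the one that passes through all the holes. Every subtree rooted outside it is regular. The node that carries $W(j)$ is computable from $j$ and does not depend on $W$.

The tree $t$ and all trees $W(j)(t^{j+1},t_\bot)$ belong to $\K$. Indeed, prefer the main branch, prefer each spine beyond its hole, and in each regular tooth use a choice that witnesses its membership in $\K$. As in Step 3 above, $\Th(t)$ is decidable whenever $W$ is recursive.

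Consider the labels along a branch, with all letters $\#$ deleted. For $e\ge1$, an occurrence of $?$ is an \emph{$e$-question} if the maximal block of letters $a$ just before it has length $e$. An \emph{$e$-answer} is an occurrence of $0$ or $1$ with the same property. Let $\vp_e$ say the following. If $\bot$ does not occur, then at all but finitely many $e$-questions the output of Player II equals the next $e$-answer, if there is one.

Player II wins $\mG^t_{\vp_e}$ for every $e$ and every $W$. At a node $u$ he looks along the path of preferred children from $u$. He outputs the first $e$-answer on it, or $0$ if there is none. On a branch that eventually takes only preferred children, he errs only finitely often.

It remains to choose $W$. Let $f_1,f_2,\dots$ enumerate the partial recursive functions. Run through all pairs $(e,i)$ with $e\ge1$, in a recursive order, and extend $W$ as follows.
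\begin{itemize}
\item If no $e$-question is open, append $a^e\,?$ and declare this question open.
\item Otherwise, let $u$ be the node of the open $e$-question. Run $f_e(e)$ for $i$ steps. If it returns a program, run this program on $u$ for $i$ steps. If that returns a bit $b$, append $a^e$ followed by the bit $1-b$, and close the question.
\end{itemize}
The string $W$ is infinite and recursive, so $\Th(t)$ is decidable.

Suppose that the synthesis problem for $t$ is computable. Then some total $f_{e_0}$ maps each $e$ to a program for a solution of $\vp_e$. Every $e_0$-question is eventually closed, so there are infinitely many of them on the main branch. The program $f_{e_0}(e_0)$ errs on each one. Hence it does not solve $\vp_{e_0}$, a contradiction.\qed

\section{Conclusion and Related Work}\label{sec:conc}

The theorems of \cite{R07} extend to all oracles of finite rank. In terms of width the picture is complete. Strategies are definable at width one, and at width two they need not be. At any bounded width they are definable with a clock and computable from the theory. Under an unbounded recursive bound they can be as complex as over any recursive oracle.

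Theorem~\ref{th:comp} does not follow by applying Theorem~\ref{th:old} to the sequence of transition tables of the oracle, since that sequence may have an undecidable theory. For example, let $\epsilon$ be a recursive bit sequence with an undecidable monadic theory, and put $\bP_0=\{(2n)!:n\ge1\}$ and $\bP_1=\{(2n)!+\epsilon_n\,n!:n\ge1\}$. Each predicate has a decidable theory, by the method of Elgot and Rabin \cite{ER66}, but the pair does not. The oracle $t(bu)=\bP_b(|u|)$ has width two and a decidable theory.

Later work on synthesis with predicates includes the following. H\"ansch, Slaats and Thomas \cite{HST09} gave another proof of the computability theorem, and obtained higher-order pushdown strategies for suitable parameters. Rabinovich \cite{R12} proved that finite state synthesis is decidable for a large class of predicates. By Theorem~\ref{th:fs}, that class cannot be enlarged to all predicates with a decidable theory. Kuperberg, Niwi\'nski, Parys and Skrzypczak \cite{KNPS26} construct transducers for games with monadic parameters in which the variables are suitably separated. In all these papers the parameter is independent of the play.

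For infinite arenas, Drucker and Rabinovich \cite{DR25} derive definable strategies from the selection property. Broadbent, Carayol, Ong and Serre \cite{BCOS21} prove effective selection for trees generated by recursion schemes. Theorem~\ref{th:main} assumes neither selection nor a finite presentation of the tree.

Gurevich and Shelah \cite{GS83} proved that no choice function is definable on the binary tree. Carayol and L\"oding \cite{CL07}, and then Carayol, L\"oding, Niwi\'nski and Walukiewicz \cite{CLNW10}, gave an automata-theoretic proof, and a game tree with a decidable theory but no definable winning strategy. These are the closest predecessors of our negative results. Theorem~\ref{th:two} obtains their phenomenon at the least possible width, and Theorem~\ref{th:wide} replaces undefinability by non-computability. Blass \cite{Bla72} studied the complexity of winning strategies in games with recursive rules, with no assumption on a monadic theory.

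Several of our tools are borrowed. The ranks in Section~\ref{sec:rank} are those of \cite{KV01}, which go back to Klarlund \cite{Kla91}; they were used to produce B\"uchi tree automata in \cite{KV05}. Cutting a B\"uchi run into finite fragments goes back to Rabin \cite{Rab70}. The argument with bottom components in Section~\ref{sec:fs} is the standard one for strings that contain every finite word. The facts about minimal ideals are standard semigroup theory.

We have not characterized the individual oracles whose synthesis problem is computable, and we have not treated the question of \cite{R07} about first-order specifications. Theorem~\ref{th:branch} excludes an algorithm that finds the strategies, but does not exclude their being recursive. This leaves the following question.

\medskip\noindent{\bf Open Question.} Suppose that $\Th(t)$ is decidable and that each level of $t$ has boundedly many distinct subtrees of infinite rank. Does the winner of every game $\mG^t_\vp$ have a recursive winning strategy?

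\end{document}
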